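\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mov}{\operatorname{mov}}
\newcommand{\sbar}{\bar{s}}

\title{Calling an Election from a Poll:\\ The Sample Complexity of Every Scoring Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the winner of an election cannot be changed by altering less than an $\eps$ fraction of the ballots, how many ballots must we read to name that winner with probability $1-\delta$? Under plurality the answer does not depend on the number $m$ of alternatives, whereas under Borda count it grows with $\ln m$. Bhattacharyya and Dey, who established this contrast, asked whether a natural property of the score vector, such as sparsity, determines the answer for positional scoring rules in general.

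We settle this question. We give an explicit formula in the score vector that determines the sample complexity of \emph{every} positional scoring rule, up to absolute constant factors in the number of ballots and in the margin. It follows that a family of scoring rules has sample complexity independent of $m$ if and only if, for each $t>0$, boundedly many positions score at least $t$ above average. We also characterize the families that are as cheap to poll as a two-candidate race, and show that every rate $\eps^{-p}$ with $p\ge2$ occurs. Finally, we close the gap that Bhattacharyya and Dey left for Copeland's rule, whose sample complexity is $\Theta(\eps^{-2}\ln(m/\delta))$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose a large population has ranked a long list of alternatives, and you can afford to consult only a few of its members. If the election is very close, no small poll can tell you the winner. But if it is not close, how small can the poll be?

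With two alternatives the answer is classical: a margin of $\eps$ and an error probability of $\delta$ call for $\Theta(\eps^{-2}\ln(1/\delta))$ ballots~\citep{CEG95}. With more alternatives, it depends on the voting rule. \citet{BD15,BD21} formalized this as the \emph{$(\eps,\delta)$-winner determination} problem. They showed that $O(\eps^{-2}\ln(m/\delta))$ ballots suffice for any positional scoring rule on $m$ alternatives and that Borda count needs the factor $\ln m$. For $r$-approval, on the other hand, $O(\eps^{-2}\ln(r/\delta))$ ballots suffice however many alternatives there are.

These results say little about the rules in between. For example, the Dowdall rule gives weight $1/j$ to the $j^{\text{th}}$ position. Like Borda count it uses the whole ballot, and like plurality it emphasizes the top. Which of the two does it resemble when polled? Bhattacharyya and Dey asked which rules have sample complexity independent of the size of the election, and in particular: \emph{is the sample complexity of a scoring rule determined by a natural property of its score vector, such as sparsity?}

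We answer this question with a formula. Sparsity turns out to be only part of the answer. Some vectors with a single zero are as easy to poll as plurality, and replacing entries by zeros can make a rule polynomially harder to poll.

\medskip\noindent\textbf{Our results.}
\begin{enumerate}
\item We introduce the \emph{contention} of a score vector, a maximum of fewer than $m$ explicit terms (Section~\ref{sec:contention}).
\item We prove that contention determines the sample complexity of every scoring rule (Theorem~\ref{thm:main}). The upper bound comes from running the rule on a uniform sample, and the lower bound holds for all adaptive randomized algorithms.
\item We characterize the families of scoring rules whose sample complexity is independent of $m$, and those that achieve the two-candidate rate. We also show that every rate $\eps^{-p}$ with $p\geq2$ arises (Theorem~\ref{thm:families}).
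\item For Copeland's rule, we improve the upper bound $O(\eps^{-2}\ln^3(m/\delta))$ of \citet{BD15} to the optimal $O(\eps^{-2}\ln(m/\delta))$ (Theorem~\ref{thm:copeland}).
\end{enumerate}

\section{Overview of the Approach}\label{sec:overview}

Scale the scores to lie in $[0,1]$. A poll is hard when many alternatives are nearly tied for first place and their scores vary from ballot to ballot. With $N$ such \emph{contenders}, each of variance $v$, one expects to need about $v\ln(N/\delta)/\eps^2$ ballots. Three observations show which pairs $(N,v)$ a score vector allows, and why nothing else matters.

\paragraph{(1) Contenders share the top positions} Every position goes to exactly one alternative on each ballot, and a contender must score at least the average. If $i$ contenders share the first $i$ positions, each is assured of a surplus $h$ over the average, where $h$ is the surplus of position $i$.

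\paragraph{(2) Surplus pays for variance} A contender with surplus $h$ can afford to fall by $\ell$ on an $h/\ell$ fraction of the ballots. This produces a variance of about $h\ell$. How far it can fall depends on how many low positions are available, so both ends of the score vector enter the formula.

\paragraph{(3) Weak rivals count as fractions of contenders} The number of alternatives that are far behind is unlimited, so a direct union bound is too wasteful. We instead compare each rival with the best of several independent replicas of itself. If it takes about $1/\omega$ replicas to make a contender, then the rival is only $O(\omega)$ times as likely as that contender to upset the poll. The resulting fractional contenders still have to share the positions, so observations (1) and (2) apply to them.

\section{Preliminaries and Winner Determination}\label{sec:prelim}

There are $m\ge2$ alternatives and $n$ voters. A \emph{ballot} is a strict ranking of the alternatives, and a \emph{profile} consists of one ballot per voter. A \emph{rule} maps each profile to a winner. Throughout, ties are broken by a fixed order of the alternatives. The \emph{margin of victory} of a profile, denoted $\mov$, is the least number of ballots whose replacement can change the winner.

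\begin{defn}[Sample complexity; \citealp{BD15}]
For a rule $f$, let $Q_f(\eps,\delta)$ be the least $q$ with the following property. For every $n$, some randomized algorithm reads at most $q$ ballots, chosen adaptively, and outputs the winner with probability at least $1-\delta$ on every $n$-voter profile with $\mov\ge\eps n$.
\end{defn}

We always assume $0<\eps\le1$ and $0<\delta\le1/4$.

\begin{defn}[Positional scoring rules]
A \emph{score vector} is a vector $s$ with $1=s_1\ge s_2\ge\dots\ge s_m=0$. Each ballot awards $s_j$ points to the alternative in its $j^{\text{th}}$ position, and the alternative with the most points wins. We write $Q_s$ for the sample complexity of this rule, and set
\[
\sbar=\frac1m\sum_{j=1}^m s_j,\qquad g=1-\sbar .
\]
\end{defn}

Any nonconstant assignment of points to positions can be brought into this form by an affine change of scale and a relabeling of positions. Neither operation affects the sample complexity.

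For a profile, or a distribution over ballots, let $\mu_a$ be the mean score of alternative $a$. The average of the $\mu_a$ is always $\sbar$. If $w$ maximizes $\mu_w$, the \emph{gap} is $\min_{a\ne w}(\mu_w-\mu_a)$. As is well known, the gap is a proxy for the margin of victory.

\begin{lemma}\label{lem:gap}
Under any scoring rule, a profile with gap $\gamma$ satisfies $\gamma n/2\le\mov\le\gamma n+1$.
\end{lemma}

\begin{proof}
Replacing one ballot changes the difference between two totals by at most $2$, which gives the first inequality. For the second, let $w$ be the winner and let $a$ attain the gap. Let $K$ be the set of ballots that give $w$ strictly more points than $a$, and let $r=\lfloor\gamma n\rfloor+1$. We use replacement ballots that rank $a$ first and $w$ last. If $|K|\ge r$, replacing $r$ ballots of $K$ lowers the lead of $w$ over $a$ by more than $\gamma n$. Otherwise, replace all of $K$, or one arbitrary ballot if $K$ is empty. Then no ballot gives $w$ more points than $a$, and some ballot gives it fewer. In both cases $a$ overtakes $w$ after at most $r$ replacements.
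\end{proof}

\section{The Contention of a Score Vector}\label{sec:contention}

\begin{defn}[Contention]\label{def:contention}
For each position $i$, let $h_i=s_i-\sbar$ be its \emph{surplus}. If $h_i>0$, let
\[
b_i=\lceil i\,h_i\rceil\qquad\text{and}\qquad \ell_i=s_i-s_{m+1-b_i}.
\]
The \emph{contention} of $s$ at scale $t>0$ is
\begin{equation}\label{eq:V}
V_s(t,\delta)=\max_{i\,:\,h_i\ge t}\ h_i\,\ell_i\,\ln\frac{2i}{\delta},
\end{equation}
where a maximum over the empty set is $0$.
\end{defn}

In words, $\ell_i$ is the fall from position $i$ to the $b_i^{\text{th}}$ position from the bottom. We will use two simple facts. First, the total deficit $\sum_j(\sbar-s_j)_+$ equals the total surplus $\sum_j(s_j-\sbar)_+\ge ih_i$, and each deficit is less than $1$. Hence
\begin{equation}\label{eq:below}
\text{the last $b_i$ positions score less than $\sbar$,}\qquad\text{and so}\qquad \ell_i\ge h_i .
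\end{equation}
Second, $h_1=g$ and $b_1=\ell_1=1$. Hence
\begin{equation}\label{eq:first}
V_s(t,\delta)\ge g\ln(2/\delta)\qquad\text{whenever }t\le g .
\end{equation}

\begin{ex}\label{ex:basic}
Under $r$-approval, the first $r$ scores are $1$ and the rest are $0$. Every $i\le r$ has $h_i=1-r/m$ and $\ell_i=1$, so $V_s(t,\delta)=(1-r/m)\ln(2r/\delta)$ for $t\le g$.

Under Borda count, $s_j=\frac{m-j}{m-1}$. Position $i=\lceil m/4\rceil$ has $\ell_i\ge h_i\ge1/4$, so $V_s(t,\delta)=\Theta(\ln(m/\delta))$ for $t\le1/4$.

Under the Dowdall rule, the normalized scores are $s_j=\frac{m-j}{(m-1)j}$. Here $g\ge1/2$ and $h_i\ell_i\le i^{-2}$, so $V_s(t,\delta)=\Theta(\ln(1/\delta))$ for $t\le1/2$.
\end{ex}

\section{Sample Complexity of Scoring Rules}\label{sec:scoring}

\subsection{Individual rules}

Our main result is that contention measures the cost of a poll.

\begin{thm}\label{thm:main}
For every $m\geq 2$, every score vector $s$, every $\eps\le g/16$ and every $\delta\le1/4$,
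\[
\frac{1}{8000}\cdot\frac{V_s(16\eps,\delta)}{\eps^2}\ \le\ Q_s(\eps,\delta)\ \le\ 25000\cdot\frac{V_s(\eps/16,\delta)}{\eps^2}.
\]
The upper bound holds for all $\eps\le1$ after adding $2/\eps$.
\end{thm}

The proof is in Appendix~\ref{app:main}; we have not optimized the constants. The restriction on $\eps$ is mild, because no profile has gap larger than $gm/(m-1)\le2g$. The two bounds evaluate the contention at scales that differ by a constant factor. Once $16\eps$ is at most the smallest positive surplus, the two values of the contention coincide. For the rules in Table~\ref{tab:rules}, they are comparable for all $\eps\le g/32$.

\begin{table}[h]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Rule & Upper bound of \citet{BD15} & Theorem~\ref{thm:main}\\
\midrule
$r$-approval & $O(\eps^{-2}\ln(r/\delta))$ & $\Theta\big((1-\tfrac rm)\,\eps^{-2}\ln(r/\delta)\big)$\\
Veto & $O(\eps^{-2}\ln(m/\delta))$ & $\Theta\big(\tfrac1m\,\eps^{-2}\ln(m/\delta)\big)$\\
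Borda & $O(\eps^{-2}\ln(m/\delta))$ & $\Theta(\eps^{-2}\ln(m/\delta))$\\
Dowdall & $O(\eps^{-2}\ln(m/\delta))$ & $\Theta(\eps^{-2}\ln(1/\delta))$\\
$(1,\frac12,\dots,\frac12,0)$ & $O(\eps^{-2}\ln(m/\delta))$ & $\Theta(\eps^{-2}\ln(1/\delta))$\\
\bottomrule
\end{tabular}
\caption{Sample complexity of some scoring rules for $\eps\le g/32$. All implied constants are absolute.}
\label{tab:rules}
\end{table}

\citet{BD15} also state a lower bound of order $\eps^{-2}\ln(r+1)$ for $r$-approval. The first row confirms it when $r/m$ is bounded away from $1$, and shows that this restriction is necessary.

\subsection{Families of rules}

We now let the number of alternatives grow. A \emph{family} consists of one score vector for each $m$. We call a family \emph{size-independent} if, for all fixed $\eps$ and $\delta$, the quantity $Q_s(\eps,\delta)$ is bounded over its members $s$. We say that it has the \emph{two-candidate rate} if there is a constant $C$ such that $Q_s(\eps,\delta)\le C\eps^{-2}\ln(1/\delta)$ for all members $s$ and all $\eps,\delta$.

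\begin{thm}\label{thm:families}
(1) A family is size-independent if and only if, for every $t>0$, the number of positions with $s_i\ge\sbar+t$ is bounded over its members.

\noindent(2) A family has the two-candidate rate if and only if
\begin{equation}\label{eq:rate}
\max_i\ (s_i-\sbar)_+\,(s_i-s_{m+1-i})_+\,\ln i
\end{equation}
is bounded over its members.

\noindent(3) For every real $p\ge2$, there is a family with $\sup_sQ_s(\eps,1/4)=\Theta(\eps^{-p})$ as $\eps\to0$.
\end{thm}

The proof is in Appendix~\ref{app:families}. Part (1) says that the right notion of sparsity is approximate, one-sided, and measured from the mean. Part (2) shows that the number of ballots also depends on the bottom of the vector, as the next example illustrates.

\begin{ex}\label{ex:sparser}
Let $x_j=\frac12(1+\ln j)^{-1/2}$ and $r=\lfloor\sqrt m\rfloor$. Consider
\[
s=(\tfrac12+x_1,\dots,\tfrac12+x_r,\tfrac12,\dots,\tfrac12,0),
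\]
and let $s'$ be obtained by setting the last $r$ entries to $0$. For $s$, we have $\sbar\ge1/2$, so \eqref{eq:rate} is at most $\max_ix_i^2\ln i\le1/4$. This family has the two-candidate rate.

For $s'$, fix a small $t$ and let $m$ be large. The mean score tends to $1/2$. The positions in \eqref{eq:V} therefore have $h_i=\Theta(x_i)$ and $\ell_i\ge1/2$, and the last of them has $\ln i=\Theta(t^{-2})$. Thus $V_{s'}(t,1/4)=\Theta(1/t)$. By Theorem~\ref{thm:main}, the sparser vector $s'$ needs $\Theta(\eps^{-3})$ ballots when $m$ is large.
\end{ex}

\section{Beyond Scoring Rules: Copeland}\label{sec:copeland}

For $\alpha\in[0,1]$, the rule Copeland$^\alpha$ gives an alternative one point for each pairwise majority contest that it wins and $\alpha$ points for each that it ties. The alternative with the most points wins.

\begin{thm}\label{thm:copeland}
For every $\alpha\in[0,1]$, $m\geq2$, $\eps\le1/24$ and $\delta\le1/4$, the sample complexity of Copeland$^\alpha$ is $\Theta(\eps^{-2}\ln(m/\delta))$, with absolute implied constants.
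\end{thm}

The new part is the upper bound; a lower bound of this order is due to \citet{BD15}. The difficulty is that Copeland scores cannot be estimated from a small sample, since many contests may be nearly tied. We show that if a rival wins an accurate poll, then editing a single representative set of fewer than $\eps n$ ballots reverses all the relevant close contests at once. Both bounds are proved in Appendix~\ref{app:copeland}.

\section{Additional Related Work}

\paragraph{Sampling ballots} The closest work to ours is that of \citet{BD15,BD21}, whose model we use. \citet{DN15} estimate the margin of victory from samples, and likewise ask when the sample size can be independent of $m$ and $n$. \citet{KDS22} study winner prediction in district-based elections, and \citet{Kehne26} studies the number of sampled approval ballots needed for proportional representation. \citet{CPS16} ask how many votes are needed to recover a ground truth ranking under a noise model. In contrast, our profiles are arbitrary apart from their margin.

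\paragraph{Margins and axioms} \citet{Xia12} studies the computation of the margin of victory, motivated by post-election audits. \citet{Young75} shows that anonymity, neutrality, consistency and continuity characterize scoring rules, with score vectors that need not be monotone. Theorem~\ref{thm:families} therefore decides size-independence for all nontrivial rules satisfying these axioms.

\paragraph{Maxima of empirical means} Expressions of the form $\max_iv_i\ln(i+1)$, for a decreasing sequence of variances $v_i$, are familiar from the study of Gaussian maxima. They also govern the local Glivenko--Cantelli bounds of \citet{CK23} and \citet{BV24}, which concern the uniform estimation of a given sequence of Bernoulli means. In our problem the distributions are chosen by an adversary subject to sharing the positions, and only errors that change the winner count. Our lower bounds use the standard $\chi^2$ method \citep{Tsybakov09}.

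\section{Conclusions and Future Work}

We determined the sample complexity of every positional scoring rule in terms of its contention, characterized the size-independent families, and found the sample complexity of Copeland's rule. In each case, running the rule on a uniform sample is optimal up to the constant factors in our bounds, apart from electorates small enough to be read in full.

Our results have two main limitations. First, Theorem~\ref{thm:main} loses a constant factor in the margin as well as in the number of ballots. This matters for vectors in which many positions have nearly the same small surplus, and locating the exact transition for such vectors would be interesting. Second, our characterization covers scoring rules only. We do not address the broader question of Bhattacharyya and Dey about arbitrary rules, or their question about the single transferable vote.

\begin{thebibliography}{99}

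\bibitem[Bhattacharyya and Dey(2015)]{BD15}
A.~Bhattacharyya and P.~Dey. Sample complexity for winner prediction in elections. arXiv:1502.04354, 2015. Conference version in \emph{AAMAS} 2015.

\bibitem[Bhattacharyya and Dey(2021)]{BD21}
A.~Bhattacharyya and P.~Dey. Predicting winner and estimating margin of victory in elections using sampling. \emph{Artificial Intelligence}, 296, 2021.

\bibitem[Blanchard and Vor\'a\v{c}ek(2024)]{BV24}
M.~Blanchard and V.~Vor\'a\v{c}ek. Tight bounds for local Glivenko--Cantelli. In \emph{ALT}, 2024.

\bibitem[Boucheron et~al.(2013)]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Canetti et~al.(1995)]{CEG95}
R.~Canetti, G.~Even, and O.~Goldreich. Lower bounds for sampling algorithms for estimating the average. \emph{Information Processing Letters}, 53(1):17--25, 1995.

\bibitem[Caragiannis et~al.(2016)]{CPS16}
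I.~Caragiannis, A.~D. Procaccia, and N.~Shah. When do noisy votes reveal the truth? \emph{ACM Transactions on Economics and Computation}, 4(3), 2016.

\bibitem[Cohen and Kontorovich(2023)]{CK23}
D.~Cohen and A.~Kontorovich. Local Glivenko--Cantelli. In \emph{COLT}, 2023.

\bibitem[Dey and Narahari(2015)]{DN15}
P.~Dey and Y.~Narahari. Estimating the margin of victory of an election using sampling. In \emph{IJCAI}, 2015. arXiv:1505.00566.

\bibitem[Dey et~al.(2022)]{KDS22}
P.~Dey, D.~Kar, and S.~Sanyal. Sampling-based winner prediction in district-based elections. arXiv:2203.00083, 2022.

\bibitem[Hoeffding(1963)]{Hoeffding63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[Kehne(2026)]{Kehne26}
G.~Kehne. Proportionality from sampled approvals. arXiv:2606.10446, 2026.

\bibitem[Tsybakov(2009)]{Tsybakov09}
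A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Xia(2012)]{Xia12}
L.~Xia. Computing the margin of victory for various voting rules. In \emph{EC}, 2012.

\bibitem[Young(1975)]{Young75}
H.~P. Young. Social choice scoring functions. \emph{SIAM Journal on Applied Mathematics}, 28(4):824--838, 1975.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

We use two standard inequalities for the average $\bar Z$ of $q$ independent copies of a random variable $Z\in[0,1]$. For $x>0$,
\[
\Pr[\bar Z\ge\E Z+x]\le\exp\Big(-\frac{qx^2}{2\E Z+2x/3}\Big)
\qquad\text{and}\qquad
\Pr[\bar Z\ge\E Z+x]\le e^{-2qx^2}.
\]
The first is Bernstein's inequality together with $\operatorname{Var}Z\le\E Z$ \citep{BLM13}. The second is Hoeffding's inequality, which also holds for sampling without replacement \citep{Hoeffding63}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

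The upper and lower bounds are Propositions~\ref{prop:upper} and~\ref{prop:lower}, respectively.

\subsubsection*{The upper bound}

The first lemma makes observations (1) and (2) of Section~\ref{sec:overview} precise. It says that an above-average score that is spread over at least $N$ positions behaves as if its variance were $O(V/\ln(2N/\delta))$.

\begin{lemma}\label{lem:mgf}
Let $0<\eta\le g$, $V=V_s(\eta,\delta)$ and $\tau\ge\sbar+\eta$. Let $N\ge1$, and let $J$ be a random position with $\Pr[J=j]\le1/N$ for all $j$. Suppose that $Y=s_J-\tau$ has mean zero. Then
\[
\E\,e^{\lambda_NY}\le1+\frac{\lambda_N\eta}{2},\qquad\text{where}\qquad\lambda_N=\frac{\eta\ln(2N/\delta)}{16V}.
\]
\end{lemma}

\begin{proof}
Put $v=V/\ln(2N/\delta)$ and $\lambda=\lambda_N=\eta/(16v)$. By \eqref{eq:first} and $\ln(2/\delta)\ge2$,
\begin{equation}\label{eq:gv}
g\le\frac{V}{\ln(2/\delta)}\le v\Big(1+\frac{\ln N}{2}\Big)\le2vN^{1/4}.
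\end{equation}
The hypothesis on $J$ forces $N\le m$, so $i=\lceil\sqrt N\rceil$ is a position. It satisfies
\[
\Pr[J<i]\le N^{-1/2},\qquad i\le2\sqrt N,\qquad \ln(2i/\delta)\ge\tfrac12\ln(2N/\delta).
\]
Let $y=(s_i-\tau)_+$. If $y>0$, then $h_i\ge\eta$, so position $i$ takes part in the maximum defining $V$. In that case \eqref{eq:below} gives
\begin{equation}\label{eq:hv}
y^2\le h_i^2\le h_i\ell_i\le2v .
\end{equation}
Write $Y_+$ and $Y_-$ for the positive and negative parts of $Y$. We always have $Y_+\le g$ and $Y_-\le1$, and we have $Y_+\le y$ when $J\ge i$.

\emph{The negative part.} Since $Y$ has mean zero, $\E Y_-=\E Y_+\le y+gN^{-1/2}$. If $y=0$, then $\E Y_-^2\le gN^{-1/2}\le2v$ by \eqref{eq:gv}. If $y>0$, then $\tau<s_i$, so $Y_-\le\ell_i$ unless $J$ is one of the last $b_i-1$ positions. That exception has probability at most $ih_i/N\le2gN^{-1/2}$. By \eqref{eq:gv} and \eqref{eq:hv},
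\[
\E Y_-^2\le\ell_i\big(h_i+gN^{-1/2}\big)+2gN^{-1/2}\le2v+3gN^{-1/2}\le8v .
\]

\emph{The positive part.} By \eqref{eq:gv} and $\eta\le1$, we have $\lambda g\le\frac1{16}(1+\frac12\ln N)$, and so $e^{\lambda g}\le2N^{1/4}$. If $y>0$, then $\lambda y\le h_i^2/(16v)\le1/8$. Thus $e^{\lambda y}\le2$ and $y^2\le2v$ in all cases. Splitting according to whether $J\ge i$,
\[
\E\big[Y_+^2e^{\lambda Y_+}\big]\le2y^2+N^{-1/2}\cdot g^2\cdot2N^{1/4}\le4v+2gN^{-1/4}\le8v .
\]

Finally, $e^x\le1+x+\frac12x^2e^{x_+}$ for all real $x$. Hence $\E e^{\lambda Y}\le1+\frac12\lambda^2\cdot16v=1+\lambda\eta/2$.
\end{proof}

The second lemma is the comparison with replicas. For a distribution $\nu$ over positions and $\omega\in(0,1]$, let $\nu^\omega$ be the normalized top $\omega$ fraction of $\nu$, defined by
\[
\nu^\omega(\{1,\dots,j\})=\min\{1,\ \nu(\{1,\dots,j\})/\omega\}\qquad\text{for all }j.
\]
Note that $\omega\,\nu^\omega(j)\le\nu(j)$ for all $j$.

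\begin{lemma}\label{lem:replica}
Fix an integer $q\geq 1$ and a real number $x$. Let $\pi(\nu)$ be the probability that $q$ independent positions drawn from $\nu$ have average score at least $x$. If $\pi(\nu^\omega)\le1/2$, then $\pi(\nu)\le4\omega\,\pi(\nu^\omega)$.
\end{lemma}

\begin{proof}
Let $k=\lfloor1/\omega\rfloor\ge1/(2\omega)$, and fill a $k\times q$ array with independent positions drawn from $\nu$. The probability that some row has average score at least $x$ is $1-(1-\pi(\nu))^k$. When this happens, the best positions of the $q$ columns also have average score at least $x$.

By a union bound, the best position of a column lies in $\{1,\dots,j\}$ with probability at most $\nu^\omega(\{1,\dots,j\})$. Its score is therefore stochastically dominated by the score of a draw from $\nu^\omega$. The columns are independent, so $1-(1-\pi(\nu))^k\le\pi(\nu^\omega)$. Consequently,
\[
k\,\pi(\nu)\le-k\ln(1-\pi(\nu))\le-\ln(1-\pi(\nu^\omega))\le2\pi(\nu^\omega).\qedhere
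\]
\end{proof}

\begin{prop}\label{prop:upper}
For all $\eps\le1$, we have $Q_s(\eps,\delta)\le24576\,V_s(\eps/16,\delta)/\eps^2+2/\eps$. If $\eps\le g/16$, the right-hand side is at most $25000\,V_s(\eps/16,\delta)/\eps^2$.
\end{prop}

\begin{proof}
The second claim follows from \eqref{eq:first}. For the first, if $n<2/\eps$ we read every ballot. Otherwise, put $\eta=\eps/16$ and $V=V_s(\eta,\delta)$. We draw $q=\lceil96V/\eta^2\rceil$ ballots uniformly with replacement and output the winner of the sample. In either case the number of ballots read is within the stated bound.

Consider a profile with $n\geq2/\eps$, winner $w$ and $\mov\ge\eps n$. By Lemma~\ref{lem:gap}, its gap is at least $\eps/2=8\eta$. Averaging the mean scores gives $\sbar\le\mu_w-8\eta(m-1)/m\le\mu_w-4\eta$. In particular, $\eta\le g$. Set
\[
\tau=\mu_w-3\eta .
\]
Then $\tau\ge\sbar+\eta$, and $\mu_a\le\tau$ for every rival $a\ne w$. The sample elects $w$ provided that the sample mean of $w$ exceeds $\tau+\eta$ and the sample mean of every rival is less than $\tau+\eta$.

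\emph{Step 1: the winner.} Let $Z$ be $1$ minus the score of $w$ on a random ballot, so that $\E Z\le g$. By Bernstein's inequality, $\eta\leq g$ and \eqref{eq:first}, the sample mean of $w$ is at most $\tau+\eta=\mu_w-2\eta$ with probability at most
\[
\exp\Big(-\frac{4q\eta^2}{2g+4\eta/3}\Big)\le e^{-q\eta^2/g}\le\frac\delta2 .
\]

\emph{Step 2: from rivals to fractional contenders.} Let $\nu_a$ be the distribution of the position of $a$ on a random ballot, and define $\pi$ as in Lemma~\ref{lem:replica} with $x=\tau+\eta$. It remains to show that $\sum_{a\ne w}\pi(\nu_a)\le\delta/2$. A rival that never scores above $\tau$ contributes nothing. Let $R$ be the set of the other rivals.

For $a\in R$, the mean score under $\nu_a^\omega$ is continuous in $\omega$. It exceeds $\tau$ for small $\omega$ and is at most $\tau$ for $\omega=1$. Choose $\omega_a$ for which it equals $\tau$, and write $\rho_a=\nu_a^{\omega_a}$. Every position is held by exactly one alternative on each ballot, so
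\begin{equation}\label{eq:share}
\sum_{a\in R}\omega_a\rho_a(j)\le\sum_{a\in R}\nu_a(j)\le1\qquad\text{for every position }j.
\end{equation}

\emph{Step 3: counting the contenders.} For an integer $r\ge0$, say that $a\in R$ \emph{passes level $r$} if
\begin{equation}\label{eq:pass}
\E_{J\sim\rho_a}\,e^{\lambda(s_J-\tau)}\le1+\lambda\eta/2\qquad\text{for }\lambda=\lambda_{2^r}.
\end{equation}
If $a$ passes level $r$, the exponential Markov inequality gives
\begin{equation}\label{eq:chernoff}
\pi(\rho_a)\le\exp(-q\lambda_{2^r}\eta/2)\le\big(\delta/2^{r+1}\big)^3 .
\end{equation}
Every $a\in R$ passes level $0$, by Lemma~\ref{lem:mgf} with $N=1$. Moreover, the set $F_r$ of rivals that fail level $r$ satisfies
\begin{equation}\label{eq:weight}
\sum_{a\in F_r}\omega_a<2^r .
\end{equation}
Indeed, suppose not, and consider the mixture of the distributions $\rho_a$, $a\in F_r$, with weights proportional to $\omega_a$. Its mean score is $\tau$, and by \eqref{eq:share} it gives each position probability at most $2^{-r}$. It violates \eqref{eq:pass} because each of its components does. This contradicts Lemma~\ref{lem:mgf}.

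If $a$ passes every level, then $\pi(\rho_a)=0$ by \eqref{eq:chernoff}. Otherwise, there is an $r\ge0$ such that $a$ passes level $r$ and belongs to $F_{r+1}$. Combining Lemma~\ref{lem:replica} with \eqref{eq:chernoff} and \eqref{eq:weight},
\[
\sum_{a\in R}\pi(\nu_a)\le4\sum_{a\in R}\omega_a\pi(\rho_a)\le4\sum_{r\ge0}2^{r+1}\Big(\frac{\delta}{2^{r+1}}\Big)^3=\frac43\delta^3\le\frac\delta2 .\qedhere
\]
\end{proof}

\subsubsection*{The lower bound}

We consider distributions on a finite set of outcomes, where each outcome determines a ballot. Given a rule, say that such a distribution \emph{$\eps$-elects} $w$ if a profile of $n$ independent ballots from it has winner $w$ and $\mov\ge\eps n$ with probability tending to $1$ as $n\to\infty$. Under a scoring rule, this holds whenever $w$ leads with a gap larger than $2\eps$, by Lemma~\ref{lem:gap} and the law of large numbers.

\begin{lemma}\label{lem:testing}
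Let $f$ be a rule, $W$ a set of $N\ge2$ alternatives, and $P_0$ a distribution. Suppose that for each $w\in W$ there is a distribution $P_w$ that $\eps$-elects $w$ and has a density $L_w$ with respect to $P_0$ satisfying
\[
L_w\ge1/2\qquad\text{and}\qquad\E_{P_0}(L_w-1)^2\le d .
\]
Then $Q_f(\eps,\delta)\ge\ln(N/\delta)/(60d)$.
\end{lemma}

\begin{proof}
Suppose that $q$ ballots suffice, and run the algorithm on a profile of $n\ge q$ independent ballots. We may assume that it reads exactly $q$ distinct ballots. Its output is then a randomized function of $q$ independent outcomes. Under $P_w$, it outputs $w$ with probability at least $1-\delta_n$, where $\delta_n\to\delta$.

Choose $w\in W$ such that the event $A$ that the output is $w$ has probability at most $1/N$ under $P_0$. We have $\E_{P_0}L_w^2\le1+d$ and $\E_{P_0}[1/L_w]=1+\E_{P_0}[(L_w-1)^2/L_w]\le1+2d$. Two applications of the Cauchy--Schwarz inequality give
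\[
(1-\delta_n)^2\le\Pr\nolimits_{w}[A]^2\le\frac{(1+d)^q}{N}
\qquad\text{and}\qquad
\frac14\le\Pr\nolimits_{0}[A^c]^2\le\delta_n(1+2d)^q .
\]
Multiplying these and letting $n\to\infty$ yields $e^{3qd}\ge\frac{9}{64}\cdot\frac N\delta$. Since $N/\delta\ge8$, the right-hand side is at least $(N/\delta)^{1/20}$.
\end{proof}

\begin{prop}\label{prop:lower}
If $h_i\ge16\eps$, then $Q_s(\eps,\delta)\ge h_i\ell_i\ln(2i/\delta)/(7680\,\eps^2)$.
\end{prop}

\begin{proof}
Write $h=h_i$, $b=b_i$, $\ell=\ell_i$ and $\gamma=4\eps$. Then $\gamma\le h/4\le g/4$. We give two constructions, each with gap at least $\gamma$.

\emph{Construction 1: two contenders.} Fix distinct alternatives $w$ and $w'$. Under $P_0$, choose $x\in\{w,w'\}$ uniformly. Rank $x$ last with probability $g/2$ and first otherwise, and arrange the other alternatives uniformly at random. The outcome records both $x$ and the ballot. Under $P_w$, change the probability of ranking $x$ last to $g/2-\gamma$ when $x=w$ and to $g/2+\gamma$ when $x=w'$. Define $P_{w'}$ symmetrically.

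Given $x$, if $x$ is ranked last with probability $p$, then its mean score is $1-p$. Every other alternative has mean score $(m\sbar-1+p)/(m-1)$, so $x$ leads each of them by $m(g-p)/(m-1)$. Under $P_w$, it follows that $w$ leads $w'$ by $m\gamma/(m-1)\ge\gamma$, and leads any third alternative by at least $\frac12(g/2+\gamma)\ge\gamma$. The density satisfies $L_w\ge1/2$ and
\[
\E_{P_0}(L_w-1)^2=\frac{\gamma^2}{(g/2)(1-g/2)}\le\frac{4\gamma^2}{g}.
\]
By Lemma~\ref{lem:testing},
\begin{equation}\label{eq:lb1}
Q_s(\eps,\delta)\ge\frac{g\ln(2/\delta)}{240\gamma^2}.
\end{equation}
This proves the proposition for $i=1$. From now on, assume $i\ge2$.

\emph{Construction 2: many contenders.} By \eqref{eq:below}, the first $i$ and the last $b$ positions are disjoint. Let $T$ be the average score of the first $i$ positions, and let $T-D$ be that of the last $b$. Then $h\le\ell\le D\le1$. Put
\[
p=\frac{h}{2D}\le\frac12,\qquad N=\min\{i,\lfloor b/p\rfloor\}.
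\]
Since $b/p\ge2$ and $b/p\ge2iD$, we have
\begin{equation}\label{eq:N}
N\ge2\qquad\text{and}\qquad N\ge i\ell .
\end{equation}
Fix a set $W$ of $N$ contenders, and define $P_0$ as follows.
\begin{itemize}
\item Draw $K\in\{\lfloor Np\rfloor,\lceil Np\rceil\}$ with mean $Np$. Note that $K\le\min\{b,N\}$.
\item Declare a uniformly random set of $K$ contenders to be \emph{low}, and give them uniformly random distinct positions among the last $b$.
\item Give the other contenders uniformly random distinct positions among the first $i$.
\item Arrange the alternatives outside $W$ uniformly at random in the remaining positions.
\end{itemize}
Each contender is low with probability $p$, so its mean score is $\mu=T-pD=T-h/2\ge\sbar$. For $w\in W$, let
\[
P_w=(1-t)\,P_0+t\,P_0(\,\cdot\mid w\text{ is not low}),\qquad t=\frac{2\gamma}{h}\le\frac12 .
\]
We check that $w$ leads with gap at least $\gamma$ under $P_w$.
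\begin{itemize}
\item The contender $w$ is low with probability $(1-t)p$, so its mean score is $\mu+tpD=\mu+\gamma$.
\item The variable $K$ has the least variance of any integer-valued variable with mean $Np$. In particular, its variance is at most the binomial variance $Np(1-p)$. By symmetry, the indicators that two given contenders are low therefore have nonpositive covariance under $P_0$. Hence every other contender is low with probability at least $p$ under $P_w$, and has mean score at most $\mu$.
\item Conditioning on $w$ not being low reweights the law of $K$ by the decreasing factor $1-K/N$. So $\E_{P_w}K\le Np$, and the mean scores of the contenders sum to at least $N\mu\ge N\sbar$. The alternatives outside $W$ have a common mean score, which is therefore at most $\sbar\le\mu$.
\end{itemize}
The density $L_w$ equals $1-t\geq1/2$ when $w$ is low and $1+tp/(1-p)$ otherwise. Thus
\[
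\E_{P_0}(L_w-1)^2=\frac{t^2p}{1-p}\le\frac{4\gamma^2}{hD}\le\frac{4\gamma^2}{h\ell}.
\]
By Lemma~\ref{lem:testing},
\begin{equation}\label{eq:lb2}
Q_s(\eps,\delta)\ge\frac{h\ell\ln(N/\delta)}{240\gamma^2}.
\end{equation}

\emph{Combining the two.} By \eqref{eq:N}, $\ell\ln(2/\ell)\le1$ and $h\le g$,
\[
h\ell\ln\frac{2i}{\delta}\le h\ell\ln\frac N\delta+h\ell\ln\frac2\ell\le h\ell\ln\frac N\delta+g\ln\frac2\delta .
\]
By \eqref{eq:lb1} and \eqref{eq:lb2}, the right-hand side is at most $480\gamma^2Q_s(\eps,\delta)=7680\,\eps^2Q_s(\eps,\delta)$.
\end{proof}

Maximizing over $i$ gives the lower bound of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:families}}\label{app:families}

\begin{proof}[Proof of (1)]
Let $U_s(t)$ be the number of positions with $h_i\ge t$. These are the first $U_s(t)$ positions. If $U_s(\eps/16)\le U$ throughout the family, with $U\geq1$, then $V_s(\eps/16,\delta)\le\ln(2U/\delta)$. Proposition~\ref{prop:upper} then bounds $Q_s(\eps,\delta)$.

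Conversely, suppose that $U_s(t)$ is unbounded for some $t>0$. Apply Proposition~\ref{prop:lower} with $\eps=t/16$ and $i=U_s(t)\geq1$. Since $\ell_i\ge h_i\ge t$, we obtain $Q_s(t/16,\delta)\ge\frac1{30}\ln U_s(t)$, which is unbounded.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose that the family has the two-candidate rate. For any position with $h_i>0$, Proposition~\ref{prop:lower} with $\eps=h_i/16$ and $\delta=1/4$ bounds $h_i\ell_i\ln i$ by a constant. Since $b_i\le i$, we have $\ell_i\ge s_i-s_{m+1-i}$. So \eqref{eq:rate} is bounded.

Conversely, suppose that \eqref{eq:rate} is at most $B$, and take a position with $h_i>0$. If $i\le h_i^{-2}$, then $h_i\ell_i\ln i\le2h_i\ln(1/h_i)\le1$. Otherwise, $b=b_i$ satisfies $\sqrt i\le b\le i$, and so
\[
h_i\ell_i\ln i\le2\,(s_b-\sbar)(s_b-s_{m+1-b})\ln b\le2B .
\]
Thus $V_s(t,\delta)\le\ln(2/\delta)+1+2B$ for every $t>0$, and Proposition~\ref{prop:upper} gives the two-candidate rate.
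\end{proof}

\begin{proof}[Proof of (3)]
Let $s_j=(1+\ln j)^{-1/p}$ for $j\le\sqrt m$, and $s_j=0$ otherwise. If $h_i\ge t$, then $s_i\geq t$ and
\[
h_i\ell_i\ln(8i)\le3s_i^2(1+\ln i)=3s_i^{2-p}\le3t^{2-p}.
\]
Proposition~\ref{prop:upper} gives $Q_s(\eps,1/4)=O(\eps^{-p})$, uniformly in $m$.

For the lower bound, let $\eps\le1/17$, and let $i$ be the largest integer with $(1+\ln i)^{-1/p}\ge17\eps$. Then $\ln(8i)\ge1+\ln(i+1)>(17\eps)^{-p}$. For large $m$ we have $i\le\sqrt m$ and $\sbar\le m^{-1/2}\le\eps$, so $\ell_i\ge h_i\ge16\eps$. Proposition~\ref{prop:lower} gives $Q_s(\eps,1/4)\ge\frac1{30}(17\eps)^{-p}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:copeland}}\label{app:copeland}

Let $f$ be Copeland$^\alpha$. We again treat the two bounds separately.

\begin{prop}
For all $\eps\leq1$, we have $Q_f(\eps,\delta)\le\lceil200\,\eps^{-2}\ln(m/\delta)\rceil$.
\end{prop}

\begin{proof}
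Let $q$ be the stated bound. If $n\le q$, read every ballot. Otherwise, draw $q$ ballots uniformly with replacement and output the winner of the sample.

Let $p(x,y)$ and $\hat p(x,y)$ be the fractions of ballots that rank $x$ above $y$ in the profile and in the sample, respectively. By Hoeffding's inequality, with probability at least $1-m^2e^{-q\eps^2/50}\ge1-\delta$,
\begin{equation}\label{eq:accurate}
|\hat p(x,y)-p(x,y)|\le\eps/10\qquad\text{for all }x\ne y.
\end{equation}
Suppose that \eqref{eq:accurate} holds but the winner $a$ of the sample differs from the true winner $w$. We show that $\mov<\eps n$.

Let $r=\lceil\eps n\rceil-1$. Since $n>q$, we have $100\ln(4m)\le\eps n/2\le r<\eps n$. In particular, $m^2e^{-r/32}<1$. By Hoeffding's inequality for sampling without replacement, there is a set $R$ of $r$ ballots whose pairwise fractions $p_R(x,y)$ are all within $1/8$ of $p(x,y)$. On each ballot in $R$, move $a$ to the top and $w$ to the bottom. Let $p'$ denote the pairwise fractions of the resulting profile.

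Consider an ordered pair $(x,y)$ with $x=a$ or $y=w$, and suppose that $\hat p(x,y)\ge1/2$. Every edited ballot ranks $x$ above $y$, so
\[
p'(x,y)=p(x,y)+\frac rn\big(1-p_R(x,y)\big).
\]
If $p(x,y)>5/8$, then $p'(x,y)>1/2$. Otherwise $p_R(x,y)\le3/4$, and $p'(x,y)\ge\frac12-\frac{\eps}{10}+\frac\eps8>\frac12$.

In the edited profile, therefore, $a$ wins every contest that it wins or ties in the sample, and $w$ loses every contest that it loses or ties in the sample. So the Copeland score of $a$ is at least its score in the sample, and that of $w$ is at most its score in the sample. In the sample, $a$ has either a higher score than $w$, or the same score and a higher tie-breaking priority. The same is then true in the edited profile. Hence $w$ no longer wins, and $\mov\le r<\eps n$.
\end{proof}

\begin{prop}
For $\eps\le1/24$, we have $Q_f(\eps,\delta)\ge\ln(m/\delta)/(8640\,\eps^2)$.
\end{prop}

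\begin{proof}
Let $P_0$ be uniform over all ballots, and let $X_w\in[0,1]$ be the fraction of the other alternatives ranked below $w$. Under $P_0$, this variable has mean $1/2$ and variance at least $1/12$. Put $t=12\eps\le1/2$, and let $P_w$ have density $L_w=1+t(2X_w-1)$. Then $L_w\ge1/2$ and $\E_{P_0}(L_w-1)^2\le t^2$.

By symmetry, a ballot from $P_w$ ranks $w$ above any given rival with probability
\[
\E_{P_0}[X_wL_w]=\tfrac12+2t\operatorname{Var}_{P_0}(X_w)\ge\tfrac12+2\eps .
\]
With probability tending to $1$, at least $(\frac12+\eps)n$ of $n$ independent ballots therefore prefer $w$ to each rival. In that case $w$ still wins every pairwise contest after fewer than $\eps n$ replacements, and so remains the unique Copeland$^\alpha$ winner. Thus $P_w$ $\eps$-elects $w$, and Lemma~\ref{lem:testing} applies with $N=m$ and $d=144\eps^2$.
\end{proof}

\end{document}
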